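\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\def\p{\partial}
\def\RR{\mathbb R}
\def\cS{\mathcal S}
\def\cG{\mathcal G}
\def\cE{\mathcal E}
\def\eps{\varepsilon}
\def\oO{\overline\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[An inverse free boundary problem with general obstacles]{An inverse free boundary problem with general obstacles: uniqueness and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the recovery of the obstacle in the classical obstacle problem from boundary measurements. For an arbitrary upper semicontinuous obstacle, we show that the Dirichlet-to-Neumann map on one ray of boundary values, varied and measured on an arbitrarily small patch, determines exactly the least superharmonic majorant of the obstacle. This removes the smoothness, strict superharmonicity and full data assumptions from a theorem of C\^arstea, Lassas, Lu, Oksanen and Zhao. We also prove stability estimates from the fluxes of constant boundary values. For H\"older obstacles the modulus is logarithmic in the plane and double logarithmic in higher dimensions. For uniformly superharmonic obstacles it is logarithmic in every dimension. Each modulus is optimal for these data up to its exponent, and uniqueness from one ray fails for lower semicontinuous obstacles.
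\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In the obstacle problem, a membrane with prescribed boundary values is forced to stay above a given graph. It is the model example of a variational inequality, and it appears in elasticity, filtration and optimal stopping, see e.g.\ \cite{Friedman}. The region where the membrane touches the obstacle is not known in advance, and it moves when the boundary values change. This motion makes the obstacle visible from the boundary.

\subsection{Uniqueness for general obstacles}
Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded connected open set with smooth boundary. Let $\varphi:\oO\to[-\infty,\infty)$ be bounded above, and let $f\in C(\p\Omega)$ satisfy $f\ge\varphi$ on $\p\Omega$. We denote by $\cS_{\varphi,f}$ the set of superharmonic functions $s$ in $\Omega$ such that
\[
s\ge\varphi\ \text{ in }\Omega,\qquad \liminf_{x\to z}s(x)\ge f(z)\ \text{ for all }z\in\p\Omega.
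\]
The solution $u_\varphi^f$ of the obstacle problem is the lower semicontinuous regularization of $\inf\cS_{\varphi,f}$. It is the least superharmonic majorant of $\varphi$ with boundary values $f$, the inequality being understood outside a polar set. For smooth data it is the usual minimizer of the Dirichlet energy, see Lemma \ref{lem:basic}(d).

If $\varphi$ is upper semicontinuous and $f>\varphi$ on an open set $\Gamma\subset\p\Omega$, then $u_\varphi^f$ is harmonic near $\Gamma$, and we set
\[
\Theta_\varphi(f)=\p_\nu u_\varphi^f\quad\text{on }\Gamma.
\]
Only differences $\Theta_{\varphi_1}(f)-\Theta_{\varphi_2}(f)$ will occur. They are classical normal derivatives even for continuous $f$, since $u^f_{\varphi_1}-u^f_{\varphi_2}$ vanishes on $\p\Omega$.

\medskip
\noindent\textbf{Inverse obstacle problem.} \emph{What does $\Theta_\varphi$ determine about a general obstacle $\varphi$, and how stably?}
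\medskip

C\^arstea, Lassas, Lu, Oksanen and Zhao \cite[Theorem 1]{CLLOZ} proved that two obstacles in $C^{2,1}(\oO)$ with the same boundary values and $\Delta\varphi_i<0$ are equal if their Dirichlet-to-Neumann maps are equal. They noted that it suffices to measure, on the whole boundary, along one ray $\varphi|_{\p\Omega}+th$ with $h>0$ everywhere. They also observed that finitely many measurements do not suffice, and that an obstacle is invisible where $\Delta\varphi>0$. Our first result identifies the information in the data with no smoothness or sign condition.

\begin{theorem}\label{thm:unique}
Let $\varphi_1,\varphi_2:\oO\to[-\infty,\infty)$ be upper semicontinuous. Let $f,h\in C(\p\Omega)$ satisfy $f\ge\max(\varphi_1,\varphi_2)$ on $\p\Omega$, $h\ge0$ and $h\not\equiv0$. Let $\Gamma\subset\Sigma$ be open subsets of $\p\Omega$ such that
\[
\{h>0\}\subset\Sigma\subset\{f+h>\max(\varphi_1,\varphi_2)\},
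\]
and suppose that $\Gamma$ meets every connected component of $\Sigma$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\Theta_{\varphi_1}(f+th)=\Theta_{\varphi_2}(f+th)$ on $\Gamma$ for all $t>0$;
\item[(ii)] $u_{\varphi_1}^f=u_{\varphi_2}^f$ in $\Omega$;
\item[(iii)] $u_{\varphi_1}^g=u_{\varphi_2}^g$ in $\Omega$ for every continuous $g\ge f$.
\end{enumerate}
In particular, if $\varphi_1,\varphi_2\in C(\oO)$ are superharmonic and equal to $f$ on $\p\Omega$, then \textup{(i)} implies $\varphi_1=\varphi_2$.
\end{theorem}

One may take $\Gamma=\Sigma=\{h>0\}$, an arbitrarily small patch. If $\p\Omega$ is connected and $f$ lies strictly above the obstacles, one may take $\Sigma=\p\Omega$, and $\Gamma$ may be disjoint from the support of $h$. By (iii), no other measurement with $g\ge f$ adds information. Thin obstacles on closed sets are included. The theorem of \cite{CLLOZ} follows by taking $h=1$ and letting smooth $f$ decrease uniformly to the common boundary value of the obstacles.

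The proof keeps the strategy of \cite{CLLOZ}: we differentiate in $t$, determine the derivative from its Cauchy data, and integrate. The second step in \cite{CLLOZ} uses density and perimeter estimates for the free boundary, which require $\Delta\varphi<0$. We replace these by a gluing argument for subharmonic functions that works for any closed contact set.

\subsection{Stability}
Subtracting the harmonic extension of $f$ reduces the problem to $f=0$. We take $h=1$, and for obstacles with $\varphi_i\le0$ on $\p\Omega$ we set
\[
\eps=\sup_{t>0}\norm{\Theta_{\varphi_1}(t)-\Theta_{\varphi_2}(t)}_{L^\infty(\p\Omega)}.
\]

\begin{theorem}\label{thm:stable}
Let $M\ge1$ and $0<\alpha\le1$. There are $C,\beta,\eps_0>0$, depending only on $\Omega,M,\alpha$, such that the following hold when $0<\eps<\eps_0$.
\begin{enumerate}
\item[(a)] If $\norm{\varphi_i}_{C^{0,\alpha}(\oO)}\le M$ and $\varphi_i\le0$ on $\p\Omega$, then
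\[
\norm{u^0_{\varphi_1}-u^0_{\varphi_2}}_{L^\infty(\Omega)}\le
\begin{cases}
C\,|\log\eps|^{-\beta},&n=2,\\
C\,(\log|\log\eps|)^{-\beta},&n\ge3.
\end{cases}
\]
\item[(b)] If $\varphi_i\in C(\oO)$ vanish on $\p\Omega$ and $M^{-1}\le-\Delta\varphi_i\le M$ in the sense of distributions, then in every dimension
\[
\norm{\varphi_1-\varphi_2}_{L^\infty(\Omega)}\le C\,|\log\eps|^{-\beta}.
\]
\end{enumerate}
\end{theorem}

Double logarithms in inverse problems often come from the method of proof. Here the double logarithm is necessary, even for smooth superharmonic obstacles. In the next theorem all obstacles are superharmonic and vanish on $\p\Omega$, so that $u^0_{\varphi_i}=\varphi_i$.

\begin{theorem}\label{thm:sharp}
Let $\Omega$ be a ball and let $\ell\ge2$ be an integer.
\begin{enumerate}
\item[(a)] If $n\ge3$, there are $\gamma>0$ and a sequence of pairs of smooth obstacles, bounded in $C^\ell(\oO)$, for which $\eps\to0$ and
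$\norm{\varphi_1-\varphi_2}_{L^\infty}\ge(\log|\log\eps|)^{-\gamma}$.
\item[(b)] If $n\ge2$, there are $c>0$ and a sequence of pairs of smooth obstacles, bounded in $C^\ell(\oO)$ and satisfying the hypothesis of Theorem \ref{thm:stable}(b) with a fixed $M$, for which $\eps\to0$ and
$\norm{\varphi_1-\varphi_2}_{L^\infty}\ge c|\log\eps|^{-\ell}$.
\item[(c)] If $n\ge2$, there are two bounded lower semicontinuous obstacles that differ on an open set and have $\eps=0$.
\end{enumerate}
\end{theorem}

Thus all the moduli in Theorem \ref{thm:stable} are optimal up to the value of $\beta$, and upper semicontinuity cannot be dropped from Theorem \ref{thm:unique}. These examples concern measurements along a ray. We do not decide whether the full map $\Theta_\varphi$ gives better moduli, or whether it determines lower semicontinuous superharmonic obstacles.

\subsection{Literature review}
The closest earlier work is \cite{CLLOZ}. We know of no previous result for this inverse problem with partial data, with degenerate or rough obstacles, or with a stability estimate. Lewy \cite{Lewy} recovered an obstacle from a given family of contact sets. The recovery of an interior boundary carrying a Signorini condition is a different problem. Uniqueness for it was proved in \cite{DLLOZ,Zhao}, and Wang \cite{Wang} obtained a double logarithmic estimate under uniform geometric bounds. An inverse problem for a fractional equation with an obstacle is treated in \cite{UZ}.

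Several ideas below have classical sources. Our integral formula along the ray is an analytic relative of the representations by running suprema of Bank and El Karoui \cite{BE} and of El Karoui and F\"ollmer \cite{EF}. The gluing lemma is a version of Schiffer's argument for sound-soft scatterers \cite{LP}. Propagation of smallness along chains of balls is the standard route to stability for unknown boundaries \cite{ABRV,ARRV}; for planar cavities see \cite{AR}. In \cite{ABRV} the unknown boundary is assumed to be regular, whereas we have no such control of the contact sets. The growth estimates in Lemma \ref{lem:growth} are the usual ones for the obstacle problem \cite{Caffarelli}. Oscillating perturbations are a known source of exponential instability \cite{AR,Mandache,DR}, and Theorem \ref{thm:sharp}(b) is of this type. Part (a) uses a quantitative form of Runge's pole shifting, and part (c) uses Wolff's packing of a ball by smaller balls \cite{Wolff}.

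\medskip
\noindent{\bf Outline of the paper.}
Section \ref{sec:Dirichlet} expresses the dependence of the solution on $t$ through a Dirichlet problem on the non-contact set. Theorems \ref{thm:unique}, \ref{thm:stable} and \ref{thm:sharp} are proved in Sections \ref{sec:unique}, \ref{sec:stable} and \ref{sec:sharp}, respectively.

\section{A Dirichlet Problem on the Non-contact Set}\label{sec:Dirichlet}

\subsection{Preliminaries}
We write $Pf$ for the harmonic extension of $f$, and $\tau$ for the solution of $-\Delta\tau=1$ in $\Omega$ with zero boundary values. It is comparable to $d(x)=\dist(x,\p\Omega)$. The abbreviation q.e.\ means outside a polar set. We use the following classical facts \cite[Chapters 5 and 6]{AG}.
\begin{itemize}
\item The regularized infimum of a family of superharmonic functions that is bounded below is superharmonic, and it equals the infimum q.e.
\item For each polar set in $\Omega$ there is a positive superharmonic function in $\Omega$ that equals $+\infty$ on it.
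\item On a bounded open set, the Perron solution with continuous data attains these data q.e.\ on the boundary.
\item On a bounded open set, a bounded subharmonic function whose upper limit is nonpositive q.e.\ on the boundary is nonpositive.
\end{itemize}

\begin{lemma}\label{lem:basic}
Let $\varphi$ be upper semicontinuous, let $f\ge\varphi$ on $\p\Omega$, and put $u=u^f_\varphi$.
\begin{enumerate}
\item[(a)] The function $u$ is bounded and superharmonic, $u\ge\varphi$ q.e., and $u(x)\to f(z)$ as $x\to z\in\p\Omega$.
\item[(b)] The set $\{u>\varphi\}$ is open and $u$ is harmonic there. For every $z\in\Omega$ we have $\limsup_{x\to z}u(x)\le\max(u(z),\varphi(z))$.
\item[(c)] If $s$ is superharmonic, $s\ge\varphi$ q.e., and $\liminf s\ge f$ on $\p\Omega$, then $s\ge u$. Hence $u^f_\varphi$ is convex in $f$, and $0\le u^g_\varphi-u^f_\varphi\le P(g-f)$ for $g\ge f$.
\item[(d)] If $\varphi\in C(\oO)$, then $u$ is the unique function in $C(\oO)\cap\cS_{\varphi,f}$ that equals $f$ on $\p\Omega$ and is harmonic wherever it exceeds $\varphi$.
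\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every $s\in\cS_{\varphi,f}$ is at least $Pf$. For $\eta>0$ the set $\{\varphi\ge Pf+\eta\}$ is compact in $\Omega$, so $Pf+\eta+C_\eta\tau\in\cS_{\varphi,f}$ for large $C_\eta$. This gives the bounds and the boundary values. The rest is the first fact above.

(b) The set is open because $u-\varphi$ is lower semicontinuous. Let $B\Subset\Omega$ be a ball centered at $z$, and put $a=(\sup_{\overline B}\varphi-\inf_{\overline B}u)_+$. For $s\in\cS_{\varphi,f}$ let $s_B$ be its Poisson modification in $B$. Then $s_B+a\ge\varphi$, so $\min(s,s_B+a)\in\cS_{\varphi,f}$. The functions $s_B$ form a downward directed family, so their infimum $k$ is harmonic in $B$. We obtain $k\le u\le k+a$ in $B$. If $u(z)>\varphi(z)$, then $a=0$ for small $B$. In general $a\to(\varphi(z)-u(z))_+$ as $B$ shrinks, which gives the last claim.

(c) Let $s_0>0$ be superharmonic and infinite on $\{s<\varphi\}$. Then $s+\eta s_0\in\cS_{\varphi,f}$ for $\eta>0$. Hence $u\le s$ almost everywhere, and therefore everywhere. The consequences follow by choosing $s$ to be a convex combination of solutions, $u^g_\varphi$, or $u^f_\varphi+P(g-f)$.

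(d) By (a), the superharmonic function $u$ majorizes the continuous function $\varphi$ everywhere. By (b), it is continuous. Conversely, a function with the stated properties lies below every $s\in\cS_{\varphi,f}$, by the minimum principle on the set where it exceeds $\varphi$.
\end{proof}

\subsection{Linearization along a ray}
Since $u^{f+g}_\varphi=Pf+u^g_{\varphi-Pf}$, we assume from now on that $f=0$ and $\varphi\le0$ on $\p\Omega$. Fix $h$ as in Theorem \ref{thm:unique} and put
\[
u_t=u^{th}_\varphi,\qquad H_t=\{x\in\Omega:u_t(x)>\varphi(x)\},\qquad K_t=\Omega\setminus H_t.
\]
The sets $H_t$ increase with $t$. For $t>0$, the set $H_t$ contains the part of $\Omega$ near each boundary point where $th>\varphi$. Thus the function equal to $h$ on $\p H_t\cap\p\Omega$ and to $0$ on $\p H_t\cap\Omega$ is continuous on $\p H_t$. Let $v_t$ be the Perron solution in $H_t$ with these data, extended by zero to $K_t$.

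\begin{proposition}\label{prop:integral}
Outside a polar set independent of $s$ and $t$,
\begin{equation}\label{eq:integral}
u_t-u_s=\int_s^t v_\lambda\,d\lambda,\qquad 0<s<t.
\end{equation}
Moreover, $u_t\to u_0$ uniformly as $t\to0$, and $u_t-tPh\to0$ uniformly as $t\to\infty$.
\end{proposition}

\begin{proof}
Let $E$ be the polar set $\{u_0<\varphi\}$. We claim that
\begin{equation}\label{eq:sandwich}
(t-s)v_s\le u_t-u_s\le(t-s)v_t\quad\text{in }\Omega\setminus E.
\end{equation}
The function $u_t-u_s$ is bounded and nonnegative, and it has boundary values $(t-s)h$. It is superharmonic in $H_s$, which gives the first inequality. It is subharmonic in $H_t$. At $z\in K_t\setminus E$ it vanishes, and by Lemma \ref{lem:basic}(b) its upper limit at $z$ is at most $\varphi(z)-u_s(z)\le0$. This gives the second inequality.

By \eqref{eq:sandwich}, for $x\notin E$ the function $\lambda\mapsto v_\lambda(x)$ is nondecreasing, and $u_t(x)-u_s(x)$ lies between its lower and upper Riemann sums. This proves \eqref{eq:integral}.

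The first limit follows from Lemma \ref{lem:basic}(c). For $\eta>0$ the set $\{\varphi\ge\eta\}$ is compact in $\Omega$, and $Ph>0$ on it. Hence $tPh\le u_t\le tPh+\eta$ for large $t$.
\end{proof}

\section{Uniqueness for the Inverse Obstacle Problem}\label{sec:unique}

\subsection{Determining the linearized solutions}
We use the index $i=1,2$ for objects associated with $\varphi_i$. Under the hypotheses of Theorem \ref{thm:unique}, we have $th>\varphi_i$ on $\Sigma$ for every $t>0$. Hence $H_{1,t}\cap H_{2,t}$ contains the part of $\Omega$ near each point of $\Sigma$. Let $G_t$ be the union of the components of $H_{1,t}\cap H_{2,t}$ whose closures meet $\Sigma$. Each component of $\Sigma$ meets the closure of exactly one of them.

\begin{lemma}\label{lem:outer}
If \textup{(i)} holds, then $v_{1,t}=v_{2,t}$ in $G_t$ for almost every $t>0$.
\end{lemma}

\begin{proof}
Fix $t_0>0$, a component $\Sigma'$ of $\Sigma$, and $z\in\Gamma\cap\Sigma'$. Choose a ball $B$ centered at $z$ such that $B\cap\Omega$ is connected and contained in $H_{1,t_0}\cap H_{2,t_0}$. For $t\ge t_0$ the function $u_{1,t}-u_{2,t}$ is harmonic in $B\cap\Omega$ and has zero Cauchy data near $z$, so it vanishes there.

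Apply \eqref{eq:integral} at a countable dense set of points of $B\cap\Omega$ outside the exceptional polar sets. It follows that $v_{1,t}=v_{2,t}$ in $B\cap\Omega$ for almost every $t>t_0$. By analyticity the equality extends to the component of $G_t$ adjacent to $\Sigma'$. There are countably many $\Sigma'$, and we may let $t_0\to0$ along a sequence.
\end{proof}

\begin{lemma}\label{lem:glue}
If $v_{1,t}=v_{2,t}$ in $G_t$, then $v_{1,t}=v_{2,t}$ almost everywhere in $\Omega$.
\end{lemma}

\begin{proof}
We omit $t$. Let $v$ equal $v_1=v_2$ in $G$ and zero elsewhere. Each point of $\p G\cap\Omega$ belongs to $\p H_1$ or to $\p H_2$. Since $v_i$ tends to zero q.e.\ on $\p H_i\cap\Omega$, the function $v|_G$ tends to zero on $\p G\cap\Omega$ outside a polar set.

Let $s_0>0$ be superharmonic and infinite on that set. For $\eta>0$, the function $(v-\eta s_0)_+$ is subharmonic in $G$, vanishes outside $G$, and tends to zero at every point of $\p G\cap\Omega$. It is therefore subharmonic in $\Omega$. Letting $\eta\to0$ shows that $\Delta v\ge0$ in the sense of distributions.

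Thus in $H_1$ the nonnegative function $v_1-v$ agrees almost everywhere with a superharmonic function. It vanishes in $G$, so by the strong minimum principle it vanishes almost everywhere in each component of $H_1$ that meets $G$. The closure of any other component misses $\Sigma$, so $v_1$ has zero boundary data there and $v_1=0=v$. Both functions also vanish on $K_1$. Hence $v_1=v$ almost everywhere, and by symmetry so does $v_2$.
\end{proof}

\subsection{Determining the obstacle}
\begin{proof}[Proof of Theorem \ref{thm:unique}]
Assume (i). By Lemmas \ref{lem:outer} and \ref{lem:glue}, formula \eqref{eq:integral} and Fubini's theorem,
\[
u_{1,s}-u_{2,s}=u_{1,t}-u_{2,t}\quad\text{almost everywhere},\qquad 0<s<t.
\]
Let $s\to0$ and $t\to\infty$. Proposition \ref{prop:integral} gives $u_{1,0}=u_{2,0}$ almost everywhere. Both functions are superharmonic, so (ii) follows.

Assume (ii) and let $g\ge f$. Then $u^g_{\varphi_1}\ge u^f_{\varphi_1}=u^f_{\varphi_2}\ge\varphi_2$ q.e. Lemma \ref{lem:basic}(c) gives $u^g_{\varphi_1}\ge u^g_{\varphi_2}$, and (iii) follows by symmetry. Clearly (iii) implies (i). The last assertion holds because $u^f_{\varphi_i}=\varphi_i$ in that case.
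\end{proof}

\section{Stability for the Inverse Obstacle Problem}\label{sec:stable}

In this section $h=1$ and the obstacles are continuous. Constants depend only on $\Omega,M,\alpha$ unless indicated otherwise. For $s<t$ the function $u_t-u_s$ is continuous and nonnegative, subharmonic in $H_t$, and zero on $K_t$. Hence
\begin{equation}\label{eq:sub}
u_t-u_s\ \text{ is subharmonic in $\Omega$ and harmonic in $H_s$}.
\end{equation}

\subsection{Propagation of smallness}
Fix $r_*\in(0,1]$ such that $\Omega$ has an exterior tangent ball of radius $r_*$ at each boundary point. Let $K\subset\Omega$ be compact. A \emph{chain of length $N$ avoiding $K$} is a sequence of balls $B(x_j,r_j)$, $0\le j\le N$, with centers in $\oO$, such that
\[
x_0\in\p\Omega,\qquad r_N\le\dots\le r_0\le r_*,\qquad |x_{j+1}-x_j|\le r_j,\qquad B(x_j,4r_j)\cap K=\emptyset.
\]

\begin{lemma}\label{lem:chain}
Let $U\in C(\oO)$ be harmonic in $\Omega\setminus K$ and vanish on $\p\Omega$. Suppose that $|U|\le A$ and $|\p_\nu U|\le A\xi$, where $0<\xi\le1$. Then, for each chain of length $N$ avoiding $K$,
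\[
|U|\le CA\,\xi^{\theta^{N+1}}\quad\text{in }\overline B(x_N,r_N)\cap\Omega,
\]
where $\theta\in(0,1)$ depends only on $n$.
\end{lemma}

\begin{proof}
Extend $U$ by zero and add the single layer potential that cancels the jump of its normal derivative across $\p\Omega$. The potential is at most $CA\xi$ in absolute value within distance $4$ of $\Omega$. The sum $W$ is harmonic in $\RR^n\setminus K$. We use the three-ball inequality for harmonic functions (see e.g.\ \cite{ARRV}),
\[
\sup_{B(x,3r)}|W|\le C\Big(\sup_{B(x,r)}|W|\Big)^\theta\Big(\sup_{B(x,4r)}|W|\Big)^{1-\theta}.
\]
Apply it first to the exterior ball of radius $r_0/2$ tangent at $x_0$, where $|W|\le CA\xi$. Then apply it to $B(x_j,r_j)$ for $j=0,\dots,N-1$.
\end{proof}

\subsection{H\"older continuous obstacles}
Let the obstacles be as in Theorem \ref{thm:stable}(a).

\begin{lemma}\label{lem:holder}
For all $t\ge0$ we have $|u_t(x)-u_t(y)|\le C|x-y|^\alpha$ in $\oO$.
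\end{lemma}

\begin{proof}
Since $\varphi\le Md^\alpha$ and $\tau^\alpha$ is superharmonic, $t+C\tau^\alpha\in\cS_{\varphi,t}$. Thus $0\le u_t-t\le C_0d^\alpha$. Extend $u_t$ by $t$ outside $\Omega$. For $e\in\RR^n\setminus\{0\}$ put
\[
s(x)=\min\{u_t(x),\,u_t(x+e)+(C_0+M)|e|^\alpha\},\qquad x\in\Omega.
\]
Near points with $x+e\notin\Omega$ we have $s=u_t$. Elsewhere $s$ is the minimum of two superharmonic majorants of $\varphi$. Hence $s\in\cS_{\varphi,t}$, and so $s\ge u_t$.
\end{proof}

Let $\delta>0$ be small and define
\[
D_i^k=\delta^{-1}\big(u_{i,(k+1)\delta}-u_{i,k\delta}\big),\qquad k\ge0.
\]
These functions are continuous and subharmonic, take values in $[0,1]$, and equal $1$ on $\p\Omega$. By convexity in $t$, they increase with $k$. Put
\[
e^k=\sum_{i=1,2}(D_i^k-D_i^{k-1})\ge0,\qquad k_0=\lceil\delta^{\alpha/2-1}\rceil.
\]

\begin{lemma}\label{lem:energy}
For $k>k_0$ we have $e^k\in H^1_0(\Omega)$, and $\sum_{k>k_0}\norm{\nabla e^k}_{L^2}^2\le C\delta^{-1/2}$.
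\end{lemma}

\begin{proof}
Fix $i$ and let $k\ge k_0$. The function $p^k=1-D_i^k$ is superharmonic, lies in $[0,1]$, and vanishes on $\p\Omega$. It is harmonic where $Md^\alpha<k\delta$, hence in a collar of width $c\delta^{1/2}$. So $|\p_\nu p^k|\le C\delta^{-1/2}$, and its Riesz measure has mass at most $C\delta^{-1/2}$. Therefore $p^k\in H^1_0(\Omega)$ and $\norm{\nabla p^k}_{L^2}^2\le C\delta^{-1/2}$.

For $k>k_0$ we have $\int\nabla(p^{k-1}-p^k)\cdot\nabla p^k\ge0$, since $p^{k-1}\ge p^k$ and $p^k$ is superharmonic. Thus
\[
\norm{\nabla(p^{k-1}-p^k)}_{L^2}^2\le\norm{\nabla p^{k-1}}_{L^2}^2-\norm{\nabla p^k}_{L^2}^2,
\]
and the sum telescopes.
\end{proof}

\begin{proposition}\label{prop:quotients}
Define $\delta$ by $\delta^{-1-2n/\alpha}=|\log\eps|$ if $n=2$, and by $\delta^{-1-2n/\alpha}=\log|\log\eps|$ if $n\ge3$. If $\eps$ is small enough, then
\[
\norm{D_1^k-D_2^k}_{L^2}\le C\big(\delta+\norm{\nabla e^k}_{L^2}\big),\qquad k>k_0.
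\]
\end{proposition}

\begin{proof}
Write $D_i=D_i^k$, $U=D_1-D_2$ and $K=K_{1,k\delta}\cup K_{2,k\delta}$. Then $U$ is harmonic in $\Omega\setminus K$, vanishes on $\p\Omega$, and satisfies $|U|\le1$ and $|\p_\nu U|\le\xi:=2\eps/\delta$.

\emph{Step 1: the accessible region.}
Let $\mu=\min(D_1^{k-1},D_2^{k-1})$. Approximate $\mu$ by a smooth function, take a regular superlevel set at a height near $3\delta/2$, and keep the components adjacent to $\p\Omega$. This gives a smooth open set $G\subset\Omega$ containing a collar of $\p\Omega$, with
\[
\mu\ge\delta\ \text{ on }\overline G,\qquad \mu\le2\delta\ \text{ on }S:=\p G\cap\Omega.
\]
On $\overline G$ we have $u_{i,k\delta}-\varphi_i\ge\delta D_i^{k-1}\ge\delta^2$. By Lemma \ref{lem:holder}, $\dist(\overline G,K)\ge20r$ with $r=c\delta^{2/\alpha}$.

Let $\omega$ be harmonic in $G$, equal to $1$ on $\p\Omega$ and to $0$ on $S$. Put $G'=\{x\in G:\omega(x)>\delta\}$. By the maximum principle, each point of $G'$ is joined to $\p\Omega$ by a curve in $G'\cup\p\Omega$. It is therefore joined to $\p\Omega$ by at most $Cr^{-n}$ points of this set, with consecutive distances at most $r$. Indeed, in a shortest such sequence, nonconsecutive points are more than $r$ apart.

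\emph{Step 2: $|U|\le\delta$ in $G'$.}
Lemma \ref{lem:chain} gives $|U|\le C\xi^{\theta^{N+1}}$ in $G'$ with $N\le Cr^{-n}$. For $n\ge3$ this is at most $\delta$, by the choice of $\delta$.

Let $n=2$. A chain of length zero gives $|U|\le C\xi^\theta$ within distance $5r$ of $\p\Omega$. The function $F=\p_1U-i\p_2U$ is holomorphic in $\Omega\setminus K$. It satisfies $|F|\le C/r$ within distance $2r$ of $G$, and $|F|\le\xi$ on $\p\Omega$. Since $\log|F|$ is subharmonic, $|F|\le Cr^{-1}\xi^{\omega}$ in $G$. Thus $|F|\le Cr^{-1}\xi^\delta$ in $G'$.

If $x\in G'$ and $d(x)\ge4r$, then $G'$ contains a curve from $x$ to $\p B(x,2r)$. By Beurling's estimate \cite[Section 4.5]{Ransford}, the harmonic measure of such a curve in $B(x,2r)$ is at least an absolute constant $c>0$ throughout $B(x,r)$. Hence $|F|\le Cr^{-1}\xi^{c\delta}$ in $B(x,r)$. Summing along the points from Step 1 until they come within $4r$ of $\p\Omega$, we get
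\[
|U|\le Cr^{-2}\xi^{c\delta}+C\xi^\theta\le\delta\quad\text{in }G'.
\]

\emph{Step 3: the remaining region.}
Let $\cE$ minimize the Dirichlet energy among functions in $H^1_0(\Omega)$ that majorize $e^k$. Its superharmonic representative satisfies $\cE\ge e^k$ everywhere, and $\norm{\cE}_{L^2}\le C\norm{\nabla e^k}_{L^2}$. Put $V=\max(D_1,D_2)$. Let $\Lambda$ be the maximum of the subharmonic function $(V-\cE)_+$ on the compact set $\Omega\setminus G'$, with $\Lambda=0$ if this set is empty.

On $S$ we have $\min(D_1,D_2)\le2\delta+\cE$ and $V\le\Lambda+\cE$. The maximum principle gives
\[
D_1+D_2-2\cE\le2\omega+2\delta+\Lambda\quad\text{in }G.
\]
On $\p G'\cap\Omega$ we have $\omega=\delta$, and $2V\le D_1+D_2+\delta$ by Step 2. Hence $2(V-\cE)\le5\delta+\Lambda$ there. Since $\Lambda$ is attained on $\p G'\cap\Omega$, it follows that $\Lambda\le5\delta$. As $|U|\le V$, we conclude that $|U|\le5\delta+\cE$ in all of $\Omega$.
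\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}(a)]
For $t\ge M$ both solutions equal $t$, and $|u_{i,t}-u_{i,0}|\le t$ for all $t$. Proposition \ref{prop:quotients}, Lemma \ref{lem:energy} and the Cauchy--Schwarz inequality give
\[
\norm{u_{1,0}-u_{2,0}}_{L^2}\le Ck_0\delta+C\delta\sum_{k_0<k\le M/\delta}\big(\delta+\norm{\nabla e^k}_{L^2}\big)\le C\big(\delta^{\alpha/2}+\delta^{1/4}\big).
\]
Interpolation with the H\"older bound of Lemma \ref{lem:holder} bounds the supremum norm by a positive power of $\delta$.
\end{proof}

\subsection{Uniformly superharmonic obstacles}
Let the obstacles be as in Theorem \ref{thm:stable}(b). Then $u_{i,0}=\varphi_i$, and $0\le\varphi_i\le T$ for some $T=T(\Omega,M)\ge1$. Put $w_{i,t}=u_{i,t}-\varphi_i$. By \eqref{eq:sub},
\[
0\le w_{i,t}\le t,\qquad 0\le\Delta w_{i,t}\le M\ \text{ in }\Omega,\qquad \Delta w_{i,t}\ge M^{-1}\ \text{ in }H_{i,t}.
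\]

\begin{lemma}\label{lem:growth}
There are constants $C_1,L\ge1$ with the following properties.
\begin{enumerate}
\item[(a)] If $Z\in C(\oO)$ is constant on $\p\Omega$, $|Z|\le m$ and $|\Delta Z|\le M$, then $|\nabla Z|\le C_1\sqrt m$.
\item[(b)] The function $\sqrt{w_{i,t}}$, extended by $\sqrt t$ outside $\Omega$, is $L$-Lipschitz in $\RR^n$.
\item[(c)] If $\overline B(x,\rho)\subset H_{i,t}$, there is $x'\in\p B(x,\rho)$ with
$w_{i,t}(x')\ge w_{i,t}(x)+\rho^2/(2nM)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The interior and boundary gradient estimates \cite{GT} give $|\nabla Z|\le C(m/\rho+M\rho)$ for $\rho$ below a fixed radius. They also give $|\nabla Z|\le CM$. Taking $\rho=\sqrt m$ when $m$ is small proves (a).

Write $w=w_{i,t}$. By (a), where $d\le c\sqrt t$ we have $w\ge t/2$ and $|\nabla w|\le C\sqrt w$. At any other point $x$ with $w(x)>0$, the ball of radius $\rho=c\sqrt{w(x)}$ lies in $\Omega$. Harnack's inequality gives $w\le C(w(x)+M\rho^2)$ in $B(x,\rho/2)$, and the gradient estimate then gives $|\nabla w(x)|\le C\sqrt{w(x)}$. This proves (b).

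Part (c) is the maximum principle for $w(y)-|y-x|^2/(2nM)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}(b)]
Put $\psi=\varphi_1-\varphi_2$, $U_t=u_{1,t}-u_{2,t}$, and
\[
m=\max_{0\le t\le T}\ \max_{\oO}|w_{2,t}-w_{1,t}|.
\]
We have $\psi=U_t+w_{2,t}-w_{1,t}$ and $U_T=0$, so $\norm\psi_{L^\infty}\le m\le T$. It suffices to estimate $m$, and we may assume $m>0$. After exchanging the indices if necessary, there are $t_*\le T$ and $x_*\in\Omega$ with
\[
w_{2,t_*}(x_*)-w_{1,t_*}(x_*)=m.
\]
By Lemma \ref{lem:growth}(a), $d(x_*)\ge\sqrt m/C_1$. Fix $a=\min\{1/(4C_1),1/(8L)\}$ and $b=a^2/(2nM)$. Then $\overline B(x_*,2a\sqrt m)\subset\Omega$, and by Lemma \ref{lem:growth}(b),
\begin{equation}\label{eq:ball}
w_{2,t}(x_*)\ge m/2\quad\Longrightarrow\quad w_{2,t}\ge m/5\ \text{ in }\overline B(x_*,2a\sqrt m).
\end{equation}
Let $0<\kappa<b/4$ be a small constant, to be fixed in terms of $\Omega$ and $M$. Choose $a_\kappa>0$ with $8La_\kappa\le\sqrt\kappa$ and $a_\kappa\sqrt T\le r_*$. Chains at time $t$ will avoid $K_{1,t}\cup K_{2,t}$.

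\emph{Step 1: short chains.}
Let $t\le T$ and $w_{2,t}(x)\ge(1+\kappa)m$. Put $r(x)=a_\kappa\sqrt{w_{2,t}(x)}$. Since $w_{1,t}(x)\ge\kappa w_{2,t}(x)/2$, the ball $B(x,4r(x))$ avoids both contact sets.

If $\overline B(x,r(x))$ meets $\p\Omega$, move to a point of the intersection; there $w_{2,t}=t\ge w_{2,t}(x)$. Otherwise use Lemma \ref{lem:growth}(c) to move a distance $r(x)$ and multiply $w_{2,t}$ by at least $1+a_\kappa^2/(2nM)$. Repeat until $\p\Omega$ is reached, and reverse the order. This gives a chain ending in $B(x,r(x))$, of length at most $C_\kappa\log(2T/m)$.

Let $N=\lceil C_\kappa\log(2T/m)+a/a_\kappa\rceil+1$. By Lemma \ref{lem:chain}, $|U_t|\le C_2\eps^{\theta^{N+1}}$ on the closure of the last ball of every chain of length at most $N$. We show that the assumption
\begin{equation}\label{eq:assume}
C_2\,\eps^{\theta^{N+1}}\le\kappa m
\end{equation}
leads to a contradiction.

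\emph{Step 2: $\psi(x_*)$ is close to $m$.}
Put $\rho=\sqrt{2nM\kappa m}\le a\sqrt m$. By \eqref{eq:ball} and Lemma \ref{lem:growth}(c), there is $x''\in\p B(x_*,\rho)$ with $w_{2,t_*}(x'')\ge(1+\kappa)m$. Step 1 and \eqref{eq:assume} give $|U_{t_*}(x'')|\le\kappa m$. Applying Lemma \ref{lem:growth}(a) to $\psi$ and to $w_{2,t_*}-w_{1,t_*}$, we obtain
\begin{equation}\label{eq:psi}
\psi(x_*)\ge m-\kappa m-2C_1\rho\sqrt m\ge(1-C\sqrt\kappa)m.
\end{equation}

\emph{Step 3: sliding along a segment.}
The function $t\mapsto w_{2,t}(x_*)$ is continuous and convex, and it vanishes at $0$. It is therefore strictly increasing where it is positive. Define the continuous increasing function $t(s)\le t_*$ by
\[
w_{2,t(s)}(x_*)=(1-b/2+bs/4)m,\qquad 0\le s\le1.
\]
By Lemma \ref{lem:growth}(c), there is $x'\in\p B(x_*,a\sqrt m)$ with $w_{2,t(0)}(x')\ge(1+b/2)m$. Put
\[
y(s)=x'+s(x_*-x'),\qquad z_t=w_{2,t}-\psi,\qquad g(s)=z_{t(s)}(y(s)).
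\]
Then $g(0)\ge bm/2>2\kappa m$. By \eqref{eq:psi}, $g(1)<0$ if $\kappa$ is small. Let $s_0$ be the first point where $g=2\kappa m$, and fix $t=t(s_0)$.

For $s\le s_0$, the function $w_{2,t}-w_{2,t(s)}$ is nonnegative and harmonic in $B(x_*,2a\sqrt m)$, by \eqref{eq:sub} and \eqref{eq:ball}. It equals $b(s_0-s)m/4$ at $x_*$. Harnack's inequality gives
\begin{equation}\label{eq:slope}
z_t(y(s))\ge g(s)+c_nb(s_0-s)m\ge2\kappa m+c_nb(s_0-s)m,\qquad 0\le s\le s_0.
\end{equation}

Step 1 provides a chain at time $t$ ending at $x'$. We extend it along $y([0,s_0])$ by balls of radius $a_\kappa\sqrt m$, with consecutive centers at most this far apart. This is justified by induction. At the next center, \eqref{eq:assume} gives $|U_t|\le\kappa m$, so $w_{1,t}=z_t+U_t\ge\kappa m$ by \eqref{eq:slope}. Also $w_{2,t}\ge m/5$. Hence the fourfold ball avoids both contact sets. The total length is at most $N$, so $|U_t|\le\kappa m$ on $y([0,s_0])$.

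In particular, $w_{1,t}(y(s_0))\le3\kappa m$. Let $s=\max(0,s_0-\sqrt\kappa)$. Since $La\le1/8$, Lemma \ref{lem:growth}(b) gives $w_{1,t}(y(s))\le4\kappa m$, and thus $z_t(y(s))\le5\kappa m$. By \eqref{eq:slope}, either $s=0$ and $b/2\le5\kappa$, or $c_nb\sqrt\kappa\le3\kappa$. Both are false when $\kappa$ is small.

With $\kappa$ so fixed, \eqref{eq:assume} fails. Since $\theta^{N+1}\ge cm^C$, this means that $m^C|\log\eps|\le C\log(C/m)$. The estimate follows.
\end{proof}

\section{Optimality}\label{sec:sharp}

By scaling, we may choose the radius of the ball $\Omega$ freely. We write $\cG(x,y)$ for its Green function, and $\cG\sigma$ for the Green potential of $\sigma$. In parts (a) and (b) of Theorem \ref{thm:sharp}, the obstacles will be distinct, so $\eps>0$ by Theorem \ref{thm:unique}.

\subsection{The double logarithm}
Let $n\ge3$ and $\Omega=B(0,4)$. For small $r>0$ put
\[
p=2n+1,\qquad \rho=r^p,\qquad b=16p(n+1),\qquad Y=r^2\mathbb Z^n\cap\{1/2\le|x|\le3\},
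\]
and let $F_0=r^{b+2}\cG(\cdot,0)$. We first screen this point source by multipoles on $Y$.

\begin{lemma}\label{lem:screen}
There is a harmonic function $W$ in $\Omega\setminus Y$, vanishing on $\p\Omega$, such that $|W|\le1$ at distance at least $\rho$ from $Y$, and
\[
\norm{\p_\nu(F_0-W)}_{L^\infty(\p\Omega)}\le\exp(-e^{c/r}).
\]
\end{lemma}

\begin{proof}
Put $\lambda=1+1/(16p)$ and $J=\lfloor1/(4r)\rfloor$. For $0\le j\le J$ set
\[
b_j=b\lambda^j,\qquad m_j=\lceil b_j/(4p)\rceil,\qquad R_j=1+4jr.
\]
Let $\chi_j$ be a smooth cutoff equal to $0$ for $|x|\le R_j$ and to $1$ for $|x|\ge R_j+r$, with $|\nabla\chi_j|\le C/r$ and $|\Delta\chi_j|\le C/r^2$.

Suppose that $F_j$ is harmonic for $|x|>R_j-r$ and vanishes on $\p\Omega$. Then $\sigma_j=-\Delta(\chi_jF_j)$ is supported in $\{R_j\le|x|\le R_j+r\}$, and $\cG\sigma_j=\chi_jF_j$. For $y$ in this shell, choose measurably a nearest point $y^*\in Y$, so that $|y-y^*|\le Cr^2$. Let $T_j(x,y)$ be the Taylor polynomial of $\cG(x,\cdot)$ at $y^*$, of degree $m_j-1$, evaluated at $y$. Define
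\[
W_j(x)=\int T_j(x,y)\sigma_j(y)\,dy,\qquad F_{j+1}=\cG\sigma_j-W_j.
\]
Then $W_j$ is harmonic off $Y$ and vanishes on $\p\Omega$, and $F_{j+1}$ is harmonic for $|x|>R_{j+1}-r$.

Let $d_*=\min(1,|x-y^*|)$. By the derivative estimates for harmonic functions, the homogeneous Taylor term of degree $l$ is at most $Cd_*^{2-n}(Cr^2/d_*)^l$ in absolute value. For $|x|>R_{j+1}-r$ we have $d_*\ge r$, and hence
\[
|F_{j+1}(x)|\le Cr^{2-n}(Cr)^{m_j}\norm{\sigma_j}_{L^1}.
\]
For $r$ small, independently of $j$, the interior gradient estimate then gives
\[
\norm{\sigma_{j+1}}_{L^1}\le r^{m_j/2-n-1}\norm{\sigma_j}_{L^1}.
\]
We have $\norm{\sigma_0}_{L^1}\le r^b$ and $b_j+m_j/2-n-1\ge\lambda b_j$. By induction, $\norm{\sigma_j}_{L^1}\le r^{b_j}$.

At distance at least $\rho$ from $Y$, the same Taylor bound gives $|T_j|\le\rho^{-n-m_j}$. There
\[
|W_j|\le r^{b_j-p(n+m_j)}\le r^{b_j/2}.
\]
Thus $W=\sum_{j<J}W_j$ satisfies $|W|\le1$ on that set. Near $\p\Omega$ we have $F_{j+1}=F_j-W_j$, so $F_0-W=\cG\sigma_J$. Its normal derivative is at most $Cr^{b\lambda^J}$ in absolute value, which gives the claim.
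\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Put
\[
q_1=c_0r^{2n}\sum_{y\in Y}\cG(\cdot,y),\qquad q_2=q_1+F_0-W.
\]
Since $\#Y\le Cr^{-2n}$, we can fix $c_0>0$ so that $q_1(0)\le1/4$ for all small $r$. Within distance $2\rho$ of $Y$ we have $q_1\ge cr^{2n}\rho^{2-n}\ge c/r\ge4$. This is where $n\ge3$ is used. Likewise $F_0\ge4$ in $B(0,2r^{b+3})$. Hence $q_2\ge3$ in this ball and in $\{\rho\le\dist(x,Y)\le2\rho\}$.

Fix a smooth concave function $\Phi:\RR\to\RR$ with $\Phi(s)=s$ for $s\le1/2$ and $\Phi(s)=1$ for $s\ge2$, and put $\Phi(+\infty)=1$. Let $\psi_i=1$ within distance $\rho$ of $Y$, and let $\psi_i=\Phi(q_i)$ elsewhere. These functions are smooth and superharmonic, vanish on $\p\Omega$, and satisfy $\psi_2(0)-\psi_1(0)\ge3/4$. Within distance $r^{b+3}$ of any point of $\Omega$ where $\psi_i$ is not locally constant, $q_i$ is harmonic and $O(r^{-C})$. Thus $\norm{\psi_i}_{C^\ell(\oO)}\le r^{-C_\ell}$.

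For $0<t<1$, there is a line through $(0,t)$ tangent to the graph of $\Phi$ at some $s_t\in(1/2,2)$. Its slope $a_t$ lies in $[0,1]$. Let $\Phi_t$ agree with this line for $s\le s_t$ and with $\Phi$ for $s\ge s_t$. By Lemma \ref{lem:basic}(d), $u^t_{\psi_i}$ equals $1$ within distance $\rho$ of $Y$ and $\Phi_t(q_i)$ elsewhere. Therefore
\[
\Theta_{\psi_1}(t)-\Theta_{\psi_2}(t)=-a_t\,\p_\nu(F_0-W).
\]
For $t\ge1$ both solutions are constant.

Now take $\varphi_i=r^{C_\ell}\psi_i$. By homogeneity and Lemma \ref{lem:screen}, $\eps\le\exp(-e^{c/r})$, while $\norm{\varphi_1-\varphi_2}_{L^\infty}\ge\frac34r^{C_\ell}$. Any $\gamma>C_\ell$ works as $r\to0$.
\end{proof}

\subsection{The single logarithm}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Let $\Omega=B(0,1)$ and $\varphi=1-|x|^2$, and let $\vartheta$ be the polar angle in the $(x_1,x_2)$-plane. Fix a nonzero $\chi\in C_c^\infty(B(0,1/2))$ that is independent of $\vartheta$ and vanishes near $\{x_1=x_2=0\}$. For large integers $j$ put
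\[
\zeta=cj^{-\ell}\chi\cos(j\vartheta),\qquad \varphi_1=\varphi+\zeta,\qquad \varphi_2=\varphi-\zeta.
\]
For a small fixed $c$, these obstacles are bounded in $C^\ell$ and satisfy $n\le-\Delta\varphi_i\le3n$.

Let $w$ be the radial $C^1$ function that vanishes for $|x|\le1/2$ and satisfies $\Delta w=2n$ for $|x|>1/2$. It is positive for $|x|>1/2$. If $t_1$ is its boundary value, then $u_\varphi^{t_1}=\varphi+w$. For $t\le t_1$ we thus have $u^t_\varphi=\varphi$ in $B(0,1/2)$. By Lemma \ref{lem:basic}(d), the two solutions are $u^t_\varphi\pm\zeta$, and their fluxes agree.

For $t\ge t_1$ and large $j$, we have $u^t_{\varphi_i}-\varphi_i\ge w-2\norm\zeta_{L^\infty}>0$ when $|x|\ge3/4$. So $U=u^t_{\varphi_1}-u^t_{\varphi_2}$ is harmonic in that annulus, is bounded by $2\norm\zeta_{L^\infty}$, and vanishes on $\p\Omega$. Rotation by $\pi/j$ exchanges the obstacles, so it changes the sign of $U$. Hence $U$ contains no spherical harmonics of degree less than $j$. Separation of variables gives $\norm{\p_\nu U}_{L^\infty}\le Ce^{-c'j}$.

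Thus $\eps\le Ce^{-c'j}$, while $\norm{\varphi_1-\varphi_2}_{L^\infty}$ is a fixed multiple of $j^{-\ell}$.
\end{proof}

\subsection{Lower semicontinuous obstacles}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
Let $\Omega=B(0,4)$. Choose disjoint balls $B(y_j,r_j)\subset B(0,1)$ that cover almost all of $B(0,1)$, with $y_1\ne0$. Put
\[
q_1=a\,\cG(\cdot,0),\qquad q_2=a\sum_jr_j^n\,\cG(\cdot,y_j),\qquad \varphi_i=\min(q_i,1),
\]
where $a>0$ is so small that $q_1(y_1)<1$. The obstacles are bounded and superharmonic, and they differ near $y_1$. By the mean value property, $q_1=q_2$ for $|x|>1$.

We claim that $u^t_{\varphi_i}=t+(1-t)\varphi_i$ for $0\le t<1$. The right side belongs to $\cS_{\varphi_i,t}$. Conversely, let $s\in\cS_{\varphi_i,t}$, and let $q$ be a finite partial sum of $q_i$. The function $(s-t)/(1-t)$ is nonnegative and superharmonic, and it is at least $1$ on $\{q\ge1\}$. Since $q$ is harmonic in $\{q<1\}$, the minimum principle gives $(s-t)/(1-t)\ge\min(q,1)$. Letting $q$ increase to $q_i$ proves the claim.

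For $t\ge1$ both solutions equal $t$. So the two solutions agree near $\p\Omega$ for every $t>0$, and $\eps=0$.
\end{proof}

\end{document}
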